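\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ralg}{\R_{\mathrm{alg}}}
\newcommand{\FA}{{}_{n}\mathrm{FA}}
\newcommand{\OC}{{}_{n}\mathrm{OC}}
\newcommand{\PD}{{}_{n}\mathrm{PD}}
\newcommand{\Rat}{{}_{n}\mathrm{Rat}}
\newcommand{\Nash}{{}_{n}\mathrm{Nash}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
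\newcommand{\bp}{\mathbf{p}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}

\title{Separation and Equivalence for Dice Factories with Finite Memory, One Counter, or a Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which functions of an unknown die can be simulated exactly by finite and by pushdown automata. Mossel and Peres~\cite{MP} stated that finite automata simulate every rational function from the open simplex to $(0,1)$, but this fails for dice with three or more faces. First, we give the correct criterion: every weighted leading part of the reduced numerator and denominator of the odds must be positive. The obstruction adapts a leading-part argument of Peralta for Markov reward models, and its converse is a theorem of Handelman. Second, we prove that a single counter restores the statement of Mossel and Peres for every number of faces. Third, we show that, in any number of variables, pushdown automata simulate precisely the real-analytic functions that are algebraic over $\Q$, with no condition at the boundary of the simplex. The last two results rest on a subtraction principle obtained from a killed random walk and the Positivstellensatz.
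\end{abstract}

\section{Introduction}

A Bernoulli factory turns tosses of a coin with unknown bias $p$ into one toss of a coin with bias $f(p)$. The first example is von Neumann's extraction of a fair coin~\cite{vN}. Keane and O'Brien~\cite{KO} characterized the attainable functions, and Nacu and Peres~\cite{NP} related the number of tosses to the regularity of $f$. Mossel and Peres~\cite{MP} asked instead how much memory is needed. They proved that finite automata simulate exactly the functions $(0,1)\to(0,1)$ that are rational over $\Q$. They also showed that pushdown automata simulate only algebraic functions, constructed one for $\sqrt p$, and asked whether every algebraic function can be reached. Further algebraic examples were derived from grammars in~\cite{FPS}.

Many applications involve several unknown parameters. Factories for dice or for several coins occur in perfect sampling~\cite{MLNW}, in mechanism design~\cite{DHKN}, and in sampling the vertices of a polytope~\cite{NPS}. A general existence theory, with no restriction on memory, is given in~\cite{PS23}. The corresponding theory for automata has turned out to be incomplete. Theorem~2.9 of~\cite{MP} asserts that every rational function from the open simplex to $(0,1)$ can be simulated with finite memory. Its proof applies P\'olya's theorem, which requires positivity on the \emph{closed} simplex. For a coin this is harmless, since boundary zeros can be divided out. For larger dice the assertion is false. It is the subject of a recent note of Paes Leme and Schneider~\cite{PS26}, and we claim no priority for its failure.

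This leaves the basic questions open for dice. Which rational functions does a finite automaton simulate? How much extra memory do the others need? What can be done with a stack? We answer these questions for every number of faces.

For finite automata, we start from an idea of Peralta~\cite{Peralta}, who used it to separate two classes of multivariate phase-type distributions. The transform of a finite Markov reward model has the determinant of an M-matrix as a denominator. The sign constraints restrict the top-degree part of this determinant, and the restriction survives cancellation because leading parts are multiplicative. We apply this argument to absorption probabilities, using all weighted degrees at once. The resulting necessary condition is also sufficient, by Handelman's theorem on polynomials with positive multiples~\cite{Handelman,dAT}. We are not aware of an earlier exact criterion for these factories. It shows that a finite automaton can fail even for a rational function that is bounded away from $0$ and $1$ and has any prescribed finite order of smoothness on the closed simplex.

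The obstruction disappears once the automaton has one counter. A killed random walk produces the odds $(a-b)^2+c$ from the odds $a,b,c$, so sums of squares can take the place of polynomials with non-negative coefficients. The Positivstellensatz then does the work for which P\'olya's theorem is too weak, and every rational function from the open simplex to $(0,1)$ becomes simulable.

With a stack the construction can be nested, and we prove that any positive difference of simulable odds is simulable. From this we obtain all real-analytic algebraic functions on the open simplex, and a Perron--Frobenius argument shows that there are no others. This settles the pushdown question of~\cite{MP} for all dice, the coin being the simplest case. The main difficulty is specific to several variables: there is no Puiseux expansion at the boundary to work with, and even positive polynomials require unbounded memory.

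Section~\ref{sec-defs} defines the classes and records their closure properties. Section~\ref{sec-finite} proves the criterion for finite automata and the resulting separation. Section~\ref{sec-counter} treats one counter, and Section~\ref{sec-stack} treats a stack. Section~\ref{sec-remarks} lists some remaining questions.

\section{Definitions and preliminaries}
\label{sec-defs}

Fix $n\ge1$. The die has faces $0,\ldots,n$, with unknown probabilities $\bp=(p_0,\ldots,p_n)$, all strictly positive. We parametrize it by
\[
  \bx=(p_1/p_0,\ldots,p_n/p_0)\in U=(0,\infty)^n,
\]
and we describe a coin of bias $f\in(0,1)$ by its \emph{odds} $F=f/(1-f)$. Both changes of variable are birational over $\Q$ and analytic in both directions. We write $\Ralg$ for the field of real algebraic numbers, and $|\cdot|$ for the maximum norm of a vector or matrix.

\begin{definition}[$\FA$, $\OC$ and $\PD$]
A \emph{pushdown automaton} has finitely many states and stack symbols, an initial state, and an initial stack symbol. At each step it rolls the die. As a function of the face, its state and the top symbol, it then changes state and replaces the top symbol by a word, possibly empty. It halts when the stack is empty, and its state at that time determines an output in $\{0,1\}$. A \emph{one-counter automaton} uses a bottom marker and only one other symbol. A \emph{finite automaton} uses only the bottom marker.

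We write $\PD$, $\OC$ and $\FA$ for the sets of functions $F:U\to(0,\infty)$ that are the odds of output $1$ for an automaton of the respective type which halts almost surely for every $\bx\in U$.
\end{definition}

This is the model of~\cite{MP}. A step may ignore its roll. A pushdown automaton may call another one as a subroutine at any time, by running it above a marker that records the current state. A one-counter automaton may call a finite automaton at any time, and another one-counter automaton when its own counter is zero.

\begin{definition}[$\Rat$ and $\Nash$]
The class $\Rat$ consists of the quotients $P/Q$, where $P,Q\in\Q[\bx]$ are positive on $U$. A \emph{Nash function} is a real-analytic function on $U$ that is algebraic over $\Q(\bx)$. The class $\Nash$ consists of the positive Nash functions.
\end{definition}

\begin{lemma}\label{lem-closure}
Each of $\FA\subseteq\OC\subseteq\PD$ contains $x_1,\ldots,x_n$ and the positive rationals, and is closed under addition, multiplication and division. Given finitely many weights in the class, an automaton of the same type can choose an index with probability proportional to its weight.
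\end{lemma}

\begin{proof}
Rolling until face $0$ or $j$ appears gives the odds $x_j$. Exchanging the outputs gives $1/F$. Given coins with odds $F$ and $H$, toss both until they agree; the common value has odds $FH$. Alternatively, toss both until they are not both $1$, and output $1$ if they differ; this has odds $F+H$. All these calls are made one after another. The positive rationals are generated by $1=x_1/x_1$. For weights $F_1,\ldots,F_k$, select the first index with odds $F_1/(F_2+\cdots+F_k)$, and otherwise continue with the remaining indices.
\end{proof}

In particular, if an automaton outputs $1$ with probability $f\in(0,1)$, then $f=F/(1+F)$ and $1-f=1/(1+F)$ belong to its class.

\begin{remark}
By the same constructions, an output die $(f_0,\ldots,f_t)$ with positive entries is simulable exactly when every ratio $f_i/f_0$ lies in the class. Moreover, finite automata convert the input die into $n$ independent coins with odds $x_1,\ldots,x_n$, and back. Our results therefore also cover dice as outputs and independent coins as inputs.
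\end{remark}

The results to be proved are summarized in the following table.
\[
\begin{array}{c|c|c}
\text{class}&\text{memory}&\text{description}\\ \hline
\FA&\text{finite}&\text{positive leading parts; }\FA\subsetneq\Rat\text{ for }n\ge2\\
\OC&\text{one counter}&\text{contains }\Rat\\
\PD&\text{one stack}&\text{equals }\Nash
\end{array}
\]

\section[Separation of FA and Rat]{Separation of $\FA$ and $\Rat$}
\label{sec-finite}

Let $P=\sum_{\ba}c_{\ba}\bx^{\ba}$ be a non-zero polynomial and let $\bw\in\R^n$. The \emph{leading part} $P_{\bw}$ is the sum of those non-zero terms for which $\langle\bw,\ba\rangle$ is largest. Thus $P_{\mathbf 0}=P$, and $\bw=(1,\ldots,1)$ gives the top-degree part used in~\cite{Peralta}. There is one leading part for each non-empty face of the Newton polytope, the convex hull of the exponents. We call $P$ \emph{admissible} if all its leading parts are positive on $U$.

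The first lemma is the weighted form of \cite[Lemma~4.1]{Peralta}, together with the consequence we need.

\begin{lemma}\label{lem-leading}
If a non-zero polynomial $A$ with non-negative coefficients factors as $A=PH$, then $P$ or $-P$ is admissible.
\end{lemma}

\begin{proof}
Comparing terms of largest weight gives $A_{\bw}=P_{\bw}H_{\bw}$. Since $A_{\bw}>0$ on $U$, no $P_{\bw}$ vanishes there. As $U$ is connected, we may change sign so that $P>0$. If $d$ is the largest weight of a term of $P$, then
\[
  P_{\bw}(\bx)=\lim_{t\to\infty}t^{-d}P(t^{w_1}x_1,\ldots,t^{w_n}x_n)\ge0 .
\]
Hence $P_{\bw}>0$ on $U$.
\end{proof}

The Markovian sign constraints enter through Gaussian elimination in the M-matrix $\bI-\mathbf T$, where $\mathbf T$ is the transient part of the transition matrix. The pivots, which are ratios of principal minors, can be computed without subtraction~\cite{GTH}.

\begin{lemma}\label{lem-elimination}
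Every $F\in\FA$ is a quotient of two non-zero polynomials with coefficients in $\N$.
\end{lemma}

\begin{proof}
The reachable states of the automaton form a Markov chain, which we complete by two absorbing states for the two outputs. Each transition probability $T_{ij}$ is zero or a quotient of the stated kind. Deleting a transient state $k$, other than the initial one, and observing the chain only outside $k$ gives the transition probabilities
\[
  T_{ij}+\frac{T_{ik}T_{kj}}{\sum_{l\ne k}T_{kl}} .
\]
The denominator is positive because absorption is certain. The new probabilities are again zero or quotients of the stated kind, and the absorption probabilities are unchanged. When the initial state is the only transient state left, $F$ is the ratio of its two exit probabilities.
\end{proof}

The converse of Lemma~\ref{lem-leading} is due to Handelman~\cite{Handelman}; see also~\cite{dAT}. We include a proof of the form we use. It relies on P\'olya's theorem~\cite{Polya}: if a homogeneous polynomial in $y_1,\ldots,y_r$ is positive on the closed standard simplex, then its product with some power of $y_1+\cdots+y_r$ has non-negative coefficients.

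\begin{lemma}[Handelman]\label{lem-handelman}
Let $P=\sum_{i=1}^rc_i\bx^{\ba_i}$ be admissible, with distinct exponents and all $c_i\ne0$. Then $(\sum_i\bx^{\ba_i})^NP$ has non-negative coefficients for some $N$.
\end{lemma}

\begin{proof}
Consider the binomials $\by^{\bu}-\by^{\bv}$, where $\bu,\bv\in\N^r$ satisfy $\sum u_i=\sum v_i$ and $\sum u_i\ba_i=\sum v_i\ba_i$. Let $X$ be their common zero set in the closed simplex. We claim that $\ell(\by)=\sum c_iy_i$ is positive on $X$.

Take $\by\in X$ with support $S$. Let $\Gamma$ be the face of the Newton polytope whose relative interior contains the barycentre of $\{\ba_i:i\in S\}$. All these points lie in $\Gamma$. The barycentre is also a convex combination, with positive rational weights, of all the $\ba_i\in\Gamma$. Clearing denominators gives one of our binomials, with $\bu$ supported exactly on $S$ and $\bv$ exactly on $\{i:\ba_i\in\Gamma\}$. Since $\by^{\bu}>0$, the two index sets coincide. The binomial equations now say that $(\log y_i)_{i\in S}$ is orthogonal to every integer affine relation among these $\ba_i$. Hence $y_i=\lambda\bx^{\ba_i}$ on $S$, for some $\lambda>0$ and $\bx\in U$. If $\bw$ exposes $\Gamma$, then $\ell(\by)=\lambda P_{\bw}(\bx)>0$.

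By Hilbert's basis theorem, finitely many of the binomials define $X$. Multiply them by powers of $\sigma=\sum y_i$ to obtain forms $g_j$ of a common degree $e\ge1$. By compactness, $\sigma^{2e-1}\ell+M\sum_jg_j^2$ is positive on the closed simplex for large $M$. Apply P\'olya's theorem and substitute $y_i=\bx^{\ba_i}$. Every $g_j$ becomes zero and $\ell$ becomes $P$.
\end{proof}

\begin{theorem}[Criterion for $\FA$]\label{thm-finite}
For $F:U\to(0,\infty)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $F\in\FA$.
\item[(ii)] $F=A/B$ for non-zero polynomials $A,B$ with coefficients in $\N$.
\item[(iii)] $F=P/Q$ for coprime admissible polynomials $P,Q\in\Q[\bx]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem-closure} and~\ref{lem-elimination} show that (i) and (ii) are equivalent. If (ii) holds, the reduced numerator and denominator divide $A$ and $B$. By Lemma~\ref{lem-leading} they are admissible up to sign, and the signs agree because $F>0$. If (iii) holds, Lemma~\ref{lem-handelman} writes each of $P$ and $Q$ as a quotient of polynomials with non-negative rational coefficients, which gives (ii).
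\end{proof}

Condition (iii) involves finitely many polynomial inequalities, so it is decidable. For $n=1$, the proper leading parts are monomials, and we recover the equality $\FA=\Rat$ of~\cite{MP}. For larger $n$, no finite amount of smoothness can replace the criterion.

\begin{corollary}\label{cor-separation}
For every $n\ge2$, $\FA\subsetneq\Rat$. More precisely, for $m\ge3$ the function
\[
  f(\bp)=\frac12+\frac{p_0^m}{4\bigl(p_0^2+(p_1-p_2)^2\bigr)}
\]
takes values in $(1/2,3/4)$ and has a $C^{m-3}$ extension to the closed simplex, but no finite automaton simulates it.
\end{corollary}

\begin{proof}
The bounds are immediate. The second summand is homogeneous of degree $m-2$ in $(p_0,p_1-p_2)$ and smooth away from the origin, which gives the regularity. The odds are $(H+1)/(H-1)$, where
\[
  H=2\bigl(1+(x_1-x_2)^2\bigr)(1+x_1+\cdots+x_n)^{m-2}.
\]
The polynomials $H\pm1$ are coprime and positive on $U$. Their top-degree part is $2(x_1-x_2)^2(x_1+\cdots+x_n)^{m-2}$, which vanishes when $x_1=x_2$. Thus condition (iii) fails.
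\end{proof}

\section[Inclusion of Rat in OC]{Inclusion of $\Rat$ in $\OC$}
\label{sec-counter}

By Theorem~\ref{thm-finite}, even $1+(x_1-x_2)^2$ lies outside $\FA$. The next lemma shows that a counter supplies expressions of this form. Random walks were already used to produce square roots in~\cite{MP}. Here the point is that two killed walks, added together, cancel the negative terms in their hitting probabilities.

\begin{lemma}\label{lem-square}
If $a,b,c\in\FA$, then $(a-b)^2+c\in\OC$. If $a,b,c\in\PD$, then $(a-b)^2+c\in\PD$.
\end{lemma}

\begin{proof}
Put
\[
  \kappa=\frac{c}{1+c+2(a+b)},\qquad s=a+b+\kappa,\qquad D=s^2-4ab .
\]
Both $\kappa$ and $1-\kappa=(1+2(a+b))/(1+c+2(a+b))$ lie in the class of $a,b,c$. Start a counter at $1$. At each step increase it, decrease it, or kill the walk, with probabilities $a/s$, $b/s$ and $\kappa/s$. Stop when the counter reaches zero or the walk is killed, and in the latter case empty the counter. This procedure halts almost surely. It is a one-counter automaton in the first case of the lemma and a pushdown automaton in the second.

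Let $\delta\in(0,1)$ be the probability of being killed. Then $y=1-\delta$ satisfies $ay^2-sy+b=0$. This quadratic is negative at $1$, so $y$ is its smaller root, and
\[
  2a\delta=2a-s+\sqrt D .
\]
Exchanging $a$ and $b$ gives a second killing probability $\delta'$, with $2b\delta'=2b-s+\sqrt D$. Therefore
\[
  \sqrt D=a\delta+b\delta'+\kappa .
\]
Since $D=(a-b)^2+\kappa(2(a+b)+\kappa)$, we obtain
\[
  (a-b)^2+c=(a\delta+b\delta'+\kappa)^2+\kappa\bigl(c+(1-\kappa)\bigr),
\]
and Lemma~\ref{lem-closure} applies to the right-hand side.
\end{proof}

We recall the Krivine--Stengle Positivstellensatz over $\Q$; it follows from \cite[Proposition~4.4.1]{BCR} and the Tarski--Seidenberg principle. Suppose that a finite system $g_i\ge0$, $h\ne0$, $e_j=0$ of polynomial conditions over $\Q$ has no real solution. Then $S+h^{2k}$ lies in the ideal generated by the $e_j$, for some $k\ge0$ and some $S$ that is a sum of terms, each a square in the polynomial ring over $\Q$ times a product of some of the $g_i$.

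\begin{lemma}[Subtraction]\label{lem-subtraction}
Let $z_1,\ldots,z_m\in\FA$. Suppose that
\[
  Z=\{(z_1(\bx),\ldots,z_m(\bx)):\bx\in U\}
\]
is the set of all solutions in $(0,\infty)^m$ of finitely many, possibly no, polynomial equations over $\Q$. Then every $F\in\Q[z_1,\ldots,z_m]$ that is positive on $U$ belongs to $\OC$. The same holds with both $\FA$ and $\OC$ replaced by $\PD$.
\end{lemma}

\begin{proof}
The equations of $Z$ are incompatible with the conditions $z_i\ge0$, $z_1\cdots z_m\ne0$ and $-F\ge0$. The Positivstellensatz therefore gives an identity of functions on $U$,
\[
  FS_1=c+S_0 .
\]
Here $c$ is a monomial in the $z_i$, and $S_0,S_1$ are sums of terms $\mu h^2$, with $\mu$ a monomial and $h\in\Q[z_1,\ldots,z_m]$. Multiplying by $1+F$ and using the identity once more yields
\begin{equation}\label{eq-certificate}
  F=\frac{c+S_0+F^2S_1}{c+S_0+S_1}.
\end{equation}
The numerator and the denominator both have the form
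\[
  c+\sum_{i=1}^k\mu_ih_i^2=\sum_{i=1}^k\mu_i\Bigl(h_i^2+\frac{c}{k\mu_i}\Bigr),\qquad k\ge1 .
\]
Each $h_i$ is a difference of two non-zero polynomials in $z_1,\ldots,z_m$ with non-negative rational coefficients. Lemma~\ref{lem-square} applies to every bracket, and Lemma~\ref{lem-closure} completes the proof.
\end{proof}

\begin{theorem}\label{thm-counter}
For every $n\ge1$, $\Rat\subseteq\OC$. Thus every rational function over $\Q$ from the open simplex to $(0,1)$ is simulated by a one-counter automaton.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem-subtraction}, with $z_j=x_j$ and no equations, to the numerator and to the denominator of the odds. Then divide.
\end{proof}

\section[Equivalence of PD and Nash]{Equivalence of $\PD$ and $\Nash$}
\label{sec-stack}

We first study the equations for the return probabilities of a pushdown automaton. They give the inclusion $\PD\subseteq\Nash$, and they also verify the hypothesis of Lemma~\ref{lem-subtraction}, which is the starting point for the reverse inclusion.

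Fix an automaton that halts almost surely on $U$. A \emph{call} is a pair $a=(q,X)$ of a state and a top symbol that occurs with positive probability. It \emph{returns} when the stack first becomes shorter than it was at the time of the call, and this happens almost surely. Let $G_{a,r}(\bp)$ be the probability of returning in state $r$. The set $\Sigma=\{(a,r):G_{a,r}>0\}$ does not depend on $\bp$.

Suppose that face $j$ takes the call $a$ to state $q_1$ and replaces its symbol by $X_1\cdots X_m$, with $X_1$ on top. An \emph{execution} of $a$ consists of such a face and of states $q_2,\ldots,q_{m+1}$ for which all the pairs $((q_i,X_i),q_{i+1})$ lie in $\Sigma$. These pairs are its \emph{subcalls}, and $(a,q_{m+1})\in\Sigma$ is its \emph{outcome}. Every partial execution can be completed. For $\bY\in\R^\Sigma$, define
\[
  \Phi_{a,r}(\bp,\bY)=\sum_{\text{executions with outcome }(a,r)}p_j\prod_{i=1}^mY_{(q_i,X_i),q_{i+1}},
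\]
and put $\cV=\{\bY:\sum_rY_{a,r}=1\text{ for every call }a\}$. Summing over $q_{m+1},q_m,\ldots$ in turn shows that $\Phi(\bp,\cdot)$ maps $\cV$ into itself. We omit $\bp$ when it is fixed. The following facts are known~\cite{MP,EKM,EY}.

\begin{lemma}\label{lem-least}
We have $\Phi(\bG)=\bG$, and $\bG\le\bY$ whenever $\bY\ge0$ and $\Phi(\bY)\le\bY$. In particular, $\bG$ is the only non-negative fixed point in $\cV$.
\end{lemma}

\begin{proof}
The $k$-th iterate of $\Phi$ at $\mathbf 0$ gives the probabilities of returning with recursion depth at most $k$. These increase to $\bG$, and by monotonicity they are all bounded by $\bY$. Finally, $\bG\in\cV$, and two comparable elements of $\cV$ are equal.
\end{proof}

Let $\bJ\ge0$ be the Jacobian matrix of $\Phi$ in $\bY$ at $\bG$. Let $\bE$ be the map $(\bE\bY)_a=\sum_rY_{a,r}$, so that $\ker\bE$ is the tangent space of $\cV$. The M-matrix $\bI-\bJ$ may be singular. The next lemma shows that its singular factors cancel when we restrict to $\ker\bE$.

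\begin{lemma}\label{lem-jacobian}
The space $\ker\bE$ is invariant under $\bJ$, and $\bI-\bJ$ is invertible on it.
\end{lemma}

\begin{proof}
We begin with two standard observations (compare~\cite{EY}) about a communicating class $K\subseteq\Sigma$ of $\bJ$. First, the block $\bJ_K$ has spectral radius at most $1$. Otherwise, let $\bv$ be its right Perron vector, extended by zero. For small $\varepsilon>0$, the vector $\bY=\bG-\varepsilon\bv\ge0$ satisfies $\Phi(\bY)\le\bY$, contrary to Lemma~\ref{lem-least}.

Second, if the radius equals $1$, then some execution with outcome in $K$ has two subcalls in $K$. Otherwise $\Phi_K$ is affine in the variables of $K$, so that $\bG_K=\bJ_K\bG_K+\bc$ with $\bc\ge0$. The left Perron vector forces $\bc=\mathbf 0$. Replacing $\bG_K$ by zero then contradicts Lemma~\ref{lem-least} again.

Let $M_{ab}$ be the expected number of times that an execution of $a$ makes the call $b$. Differentiating one factor of $\Phi$ and summing over the later states gives $\sum_rJ_{(a,r),(b,s)}=M_{ab}$ for every $s$. Thus $\bE\bJ=\bM\bE$, which proves invariance. The matrix $\bJ$ is block triangular with respect to the communicating classes $C$ of $\bM$. For the corresponding diagonal blocks,
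\begin{equation}\label{eq-factor}
  \det(\lambda\bI-\bJ_C)=\det(\lambda\bI-\bM_C)\,\det\bigl(\lambda\bI-\bJ_C|_{\ker\bE_C}\bigr).
\end{equation}
It suffices to show that the last factor does not vanish at $\lambda=1$.

Let $\bu>0$ be a left Perron vector of $\bM_C$, with eigenvalue $\rho$. Then $\bu\bE_C$ is a positive left eigenvector of $\bJ_C$, so $\rho$ is also the spectral radius of $\bJ_C$. Hence $\rho\le1$, and only the case $\rho=1$ needs attention. In that case the numbers $u_aJ_{(a,r),(b,s)}/u_b$ are the transition probabilities, from $(b,s)$ to $(a,r)$, of a Markov chain. Its projection to $C$ is an irreducible chain, so each closed class contains a pair $(b,s)$ for every $b\in C$.

Let $K$ and $K'$ be closed classes. Since $\bJ_K$ has spectral radius $1$, some execution of a call $a\in C$ has two subcalls in $K$. Follow this execution until the later of the two, say $b$, is made. Let that call return in a state $s'$ with $(b,s')\in K'$, and complete the execution arbitrarily. The outcome is reached in one step of the chain both from $K$, through the earlier subcall, and from $K'$. Therefore $K=K'$.

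The chain thus has a single closed class, and $\lambda=1$ is a simple zero of the left-hand side of~\eqref{eq-factor}. It is already a zero of the first factor on the right, so it is not a zero of the second.
\end{proof}

\begin{theorem}\label{thm-necessity}
For every $n\ge1$, $\PD\subseteq\Nash$.
\end{theorem}

\begin{proof}
The map $(\bp,\bY)\mapsto\bY-\Phi(\bp,\bY)$ sends $\bY\in\cV$ into $\ker\bE$. By Lemma~\ref{lem-jacobian} and the implicit function theorem, near any given $\bp$ it has an analytic family of zeros in $\cV$ passing through $\bG(\bp)$. These zeros are positive near that point, so they equal $\bG$ by Lemma~\ref{lem-least}. Thus $\bG$ is analytic. The same lemma shows that its graph is semialgebraic over $\Q$, so its entries are algebraic over $\Q(\bx)$. The odds of the output are a quotient of two sums of these entries.
\end{proof}

For the converse we work in the ring
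\[
  \cA=\{F_1-F_2:F_1,F_2\in\PD\}.
\]
It contains the probability of any output of a pushdown automaton that halts almost surely. We show that $\cA$ is closed under three further operations, use these to approximate an arbitrary Nash function, and then remove the error.

\begin{lemma}\label{lem-positive}
Every element of $\cA$ that is positive on $U$ belongs to $\PD$. In particular, it is invertible in $\cA$.
\end{lemma}

\begin{proof}
Let $F=F_1-F_2>0$, and choose automata for $F_1$ and $F_2$. Take as $z_1,\ldots,z_m$ the functions $x_j$, $p_j$, $F_1$, $F_2$, and the return probabilities $G_{a,r}$, $(a,r)\in\Sigma$, of both automata. All these belong to $\PD$; for $G_{a,r}$, start the automaton at the call $a$. They satisfy $\sum p_j=1$ and $p_j=x_jp_0$, the equations $\Phi(\bp,\bG)=\bG$ and $\bG\in\cV$ of both automata, and the two equations that express $F_1,F_2$ as quotients of sums of return probabilities. By Lemma~\ref{lem-least}, every positive solution of these equations comes from a point of $U$. Hence Lemma~\ref{lem-subtraction} applies.
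\end{proof}

\begin{lemma}\label{lem-radical}
If $F\in\PD$ and $N\ge1$, then $F^{1/N}\in\PD$.
\end{lemma}

\begin{proof}
Write $F=g/(1-g)$. By symmetry and Lemma~\ref{lem-positive}, it is enough to show that $g^{1/N}\in\cA$. For $1\le k\le N$, put
\[
  (a_k,\sigma(k))=\begin{cases}(1,\;2k),&2k\le N,\\(g,\;2k-N),&2k>N.\end{cases}
\]
The system $\delta_k^2=a_k\delta_{\sigma(k)}$ has the solution $\delta_k=g^{k/N}$. This is its only positive solution, since on taking logarithms it becomes the fixed-point equation of a contraction.

Set $\kappa=g/2$ and $w=1-\kappa$. The four weights
\[
  w^2,\qquad a_kw,\qquad 1-a_k,\qquad \kappa(a_k-\kappa)
\]
add up to $2w$, and each is identically zero or in $\PD$. Keep a stack of tasks from $\{1,\ldots,N\}$. Remove the top task $k$ and, with probabilities proportional to these weights, push two copies of $k$, push $\sigma(k)$, push nothing, or abort. On aborting, clear the stack. For fixed $\bx$, the chance of aborting at each step is bounded below, so the procedure halts almost surely.

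Let $\xi_k\in\cA$ be the probability that, started from the single task $k$, it finishes without aborting. Then
\[
  2w\xi_k=w^2\xi_k^2+a_kw\xi_{\sigma(k)}+1-a_k .
\]
Consequently $\delta_k=1-w\xi_k\ge\kappa>0$ solves the system above, and $g^{1/N}=1-w\xi_1\in\cA$.
\end{proof}

The third operation solves equations with small coefficients of either sign. For $k,d\ge1$, let $L=\binom{k+d}{d}$ be the number of monomials of degree at most $d$ in $k$ variables, and put $\eta=\eta(k,d)=1/(2dL)$. A polynomial map $\R^k\to\R^k$ of degree at most $d$, with all coefficients less than $\eta$ in modulus, maps $[-1,1]^k$ into itself with Lipschitz constant at most $1/2$.

\begin{lemma}\label{lem-contraction}
Let $B_i(\by)=\sum_{|\alpha|\le d}b_{i\alpha}\by^\alpha$ for $1\le i\le k$, where $|\alpha|$ denotes total degree, $b_{i\alpha}\in\cA$, and $|b_{i\alpha}|<\eta$ on $U$. Then the unique fixed point $\by(\bx)\in[-1,1]^k$ of $B$ has its coordinates in $\cA$.
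\end{lemma}

\begin{proof}
We define recursive procedures $1,\ldots,k$, each returning a sign. For each $\alpha$ and each choice of $\pm$, with probability $(\eta\pm b_{i\alpha})/2$ procedure $i$ calls procedure $j$ exactly $\alpha_j$ times for every $j$, and returns $\pm$ the product of the results. With the remaining probability $1-L\eta$ it returns a fair sign. These weights lie in $\PD$ by Lemma~\ref{lem-positive}. A pushdown automaton implements the procedures by keeping the pending calls on its stack and the running product in its state.

Each call makes at most $L\eta d=1/2$ further calls on average, so the automaton halts almost surely. The vector of expected signs lies in $\cA^k$, takes values in $[-1,1]^k$, and is fixed by $B$.
\end{proof}

We apply this lemma through a rescaled Newton step. Given a polynomial map $\Psi$, a vector $\bg$, a matrix $\bC$ and $\varepsilon>0$, put
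\begin{equation}\label{eq-newton}
  B(\by)=\by-\varepsilon^{-1}\bC\,\Psi(\bg+\varepsilon\by).
\end{equation}
Its constant term is $-\bC\Psi(\bg)/\varepsilon$, its linear part is $\bI-\bC\,D\Psi(\bg)$, and its higher coefficients carry a factor $\varepsilon$. If $\Psi(\bv)=\mathbf 0$, then $(\bv-\bg)/\varepsilon$ is a fixed point.

For example, let $v\in\Ralg$ have minimal polynomial $\Psi$. Take a small rational $\varepsilon$, a rational $g$ with $|g-v|\le\varepsilon^2$, and $C=1/\Psi'(g)$. All coefficients of $B$ are then rational and $O(\varepsilon)$, so $v\in\cA$. Hence
\begin{equation}\label{eq-constants}
  \Ralg[\bx]\subseteq\cA .
\end{equation}

Approximation on $U$ will be measured against the function
\[
  \omega=1+\sum_{j=1}^n(x_j+x_j^{-1})\in\PD,\qquad \omega\ge3 .
\]
Every continuous semialgebraic function on $U$ is bounded in modulus by a power of $\omega$. This is the polynomial growth bound \cite[Proposition~2.6.2]{BCR}, applied to the closed image of $U$ under $\bx\mapsto(x_j,x_j^{-1})_j$. It applies in particular to Nash functions, whose graphs are semialgebraic over $\Q$.

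\begin{definition}
Let $W\subseteq U$ be any set. A function $\varphi:W\to\C$, not necessarily continuous, is \emph{approximable} if for every $K$ there are finitely many $g_1,\ldots,g_m\in\cA+\mathrm i\cA$ with $\min_j|\varphi-g_j|\le\omega^{-K}$ on $W$.
\end{definition}

Approximable functions are bounded by powers of $\omega$, so they form a ring, closed under conjugation. A function is approximable if it is so on each of finitely many sets covering $W$, or if for every $K$ it lies within $\omega^{-K}$ of an approximable function. If $\varphi$ is approximable, then so is $|\varphi|^{1/N}$, and so is $1/\varphi$ provided that $|\varphi|$ is bounded below by a negative power of $\omega$. To see this, replace an approximant $g$ by
\[
  (|g|^2+\tau^2)^{1/(2N)}\qquad\text{or}\qquad \bar g/(|g|^2+\tau^2),
\]
where $\tau$ is a sufficiently high power of $1/\omega$, and use Lemmas~\ref{lem-positive} and~\ref{lem-radical}.

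The next proof uses the familiar device of rescaling and splitting a polynomial, as in~\cite{AKLM}.

\begin{lemma}\label{lem-roots}
If $\zeta^d+a_1\zeta^{d-1}+\cdots+a_d=0$ on $W$, with all $a_j$ approximable, then $\zeta$ is approximable.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. After translating by $a_1/d$, assume $a_1=0$. The function $\rho=\max_j|a_j|^{1/j}$ is approximable, and $|\zeta|\le2\rho$. Fix $K$. Where $\rho\le\omega^{-K-1}$, the function $0$ is within $\omega^{-K}$ of $\zeta$. On the rest of $W$, the quotient $\zeta/\rho$ is a root of the monic polynomial with approximable coefficients $c_j=a_j/\rho^j$. It suffices to show that $\zeta/\rho$ is approximable there. The vector $\bc$ takes values in the compact set
\[
  \mathcal K=\{\bc\in\C^d:c_1=0,\ \max_j|c_j|=1\}.
\]

Take $\bc^0\in\mathcal K$. Its polynomial is not a power of a linear polynomial, so it is a product of two coprime monic factors of positive degree. Let $\Pi:\R^{2d}\to\R^{2d}$ send the real and imaginary parts of the non-leading coefficients of two such factors to those of their product. This is a quadratic map over $\Q$. Its derivative is invertible at the point $\bv^0$ given by our factorization, because the resultant of the factors is non-zero.

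Apply~\eqref{eq-newton} to $\Psi=\Pi-\bc$, with rational $\varepsilon$ and $\bg$, and with $\bC=D\Pi(\bg)^{-1}$. This gives
\[
  B(\by)=\beta(\bc)+H(\by),\qquad \beta(\bc)=\varepsilon^{-1}\bC\bigl(\bc-\Pi(\bg)\bigr),
\]
where $H$ is quadratic with rational coefficients of size $O(\varepsilon)$, uniformly for $\bg$ near $\bv^0$. Choose first $\varepsilon$ small and then $\bg$ close to $\bv^0$. The coefficients of $H$ are then less than $\eta=\eta(2d,2)$ in modulus, and $|\beta(\bc)|<\eta/2$ on a neighbourhood $\mathcal N$ of $\bc^0$. For $|\beta|<\eta$, the fixed point $\by(\beta)$ of $\beta+H$ is $2$-Lipschitz in $\beta$. Since $\bC$ is invertible,
\[
  \Pi\bigl(\bg+\varepsilon\by(\beta(\bc))\bigr)=\bc\qquad(\bc\in\mathcal N).
\]

On the set where $\bc(\bx)\in\mathcal N$, the coordinates of $\beta(\bc(\bx))$ are real and approximable. Replace each real approximant $h$ by
\[
  \tfrac12\Bigl(\sqrt{(h+\eta/2)^2+\tau^2}-\sqrt{(h-\eta/2)^2+\tau^2}\Bigr)\in\cA ,
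\]
with $\tau$ a high power of $1/\omega$. This function is bounded by $\eta/2$ on all of $U$, and it lies within $\tau$ of the truncation of $h$ to $[-\eta/2,\eta/2]$. We may therefore use these functions as constant terms in Lemma~\ref{lem-contraction}. By the Lipschitz bound, $\by(\beta(\bc(\bx)))$ is approximable on this set.

Finitely many neighbourhoods $\mathcal N$ cover $\mathcal K$. On each of the corresponding sets, our polynomial is a product of two monic factors of smaller degree with approximable coefficients. Split the set according to which factor vanishes at $\zeta/\rho$, and apply the induction hypothesis.
\end{proof}

To pass to a single approximant, we use a partition of unity built from square roots, in the manner of Efroymson's approximation theorem~\cite{Efroymson}. We need the finiteness theorem \cite[Theorem~2.7.2]{BCR}: an open semialgebraic set defined over $\Ralg$ is a finite union of sets $\{P_1>0,\ldots,P_l>0\}$, with polynomials $P_j$ over $\Ralg$.

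\begin{lemma}\label{lem-approx}
For every Nash function $\varphi$ and every $K$, there is $g\in\cA$ with $|\varphi-g|\le\omega^{-K}$ on $U$.
\end{lemma}

\begin{proof}
We first show that $\varphi$ is approximable. Write $a_0\varphi^d+\cdots+a_d=0$ with $a_j\in\mathbb Z[\bx]$ and $a_0\not\equiv0$. We avoid the zeros of $a_0$ by shifting the argument. Let $c\bx^\alpha$ be a term of $a_0$ of maximal degree $e$. The forward difference of $a_0$ of order $\alpha$ and step $h>0$ equals $\alpha!\,c\,h^e$. Hence for every $\bx$ there is $\bt\in\{0,\ldots,e\}^n$ with
\begin{equation}\label{eq-shift}
  |a_0(\bx+h\bt)|\ge2^{-e}h^e .
\end{equation}
Take $h=\omega(\bx)^{-N}$. The functions $\bx\mapsto a_j(\bx+h\bt)$ lie in $\cA$. By Lemma~\ref{lem-roots}, $\varphi(\bx+h\bt)$ is approximable on the set where~\eqref{eq-shift} holds. The gradient of $\varphi$ is bounded by a power of $\omega$, and $\omega\le\omega(\bx)+ne$ on the segment from $\bx$ to $\bx+h\bt$. Thus $|\varphi(\bx+h\bt)-\varphi(\bx)|\le\omega^{N_0-N}$, with $N_0$ independent of $N$. Since $N$ is arbitrary, $\varphi$ is approximable.

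We can therefore cover $U$ by finitely many sets $\{|\varphi-g_i|<\omega^{-K-1}\}$ with $g_i\in\cA$. These are open and semialgebraic over $\Q$. By the finiteness theorem, and allowing repetitions among the $g_i$, we may shrink them to a cover by sets $V_i=\{P_{il}>0\text{ for all }l\}$ with $P_{il}\in\Ralg[\bx]$. For $\tau=\omega^{-N}$, put
\[
  \psi_i=\prod_l\max(P_{il},0),\qquad
  \widetilde\psi_i=\prod_l\tfrac12\Bigl(P_{il}+\sqrt{P_{il}^2+\tau^2}\Bigr),\qquad
  g=\frac{\sum_i\widetilde\psi_ig_i}{\sum_i\widetilde\psi_i}.
\]
Then $g\in\cA$, by~\eqref{eq-constants} and Lemmas~\ref{lem-positive} and~\ref{lem-radical}. We have $0\le\widetilde\psi_i-\psi_i\le\tau\omega^{N_1}$, with $N_1$ independent of $N$. The functions $|g_i-\varphi|$ and $1/\sum_i\psi_i$ are continuous and semialgebraic, hence bounded by powers of $\omega$. Since $\psi_i$ vanishes outside $V_i$,
\[
  |g-\varphi|\le\frac{\sum_i\widetilde\psi_i|g_i-\varphi|}{\sum_i\psi_i}\le\omega^{-K-1}+\tau\omega^{N_2},
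\]
with $N_2$ independent of $N$. Taking $N$ large completes the proof.
\end{proof}

The last ingredient is the Artin--Mazur description of Nash functions~\cite{AM}. We use \cite[Theorem~8.4.4]{BCR} over the real closed field $\Ralg$, and transfer the conclusion to $\R$. For a Nash function $F$ on $U$, it gives Nash functions $\bv=(v_1,\ldots,v_k)$ such that $F\in\Ralg[\bx,\bv]$ and the graph of $\bv$ is an open subset of a nonsingular $n$-dimensional algebraic set defined over $\Ralg$. Let $\Psi$ be a vector of generators of the ideal of that set. Then $\Psi(\bx,\bv(\bx))=\mathbf 0$. Moreover, the derivative $D\Psi$ in the last $k$ variables is injective along the graph, because the tangent space of a graph contains no non-zero vertical vector.

\begin{theorem}\label{thm-nash}
For every $n\ge1$, $\PD=\Nash$. Thus a function from the open simplex to $(0,1)$ is simulated by a pushdown automaton if and only if it is real-analytic and algebraic over $\Q$.
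\end{theorem}

\begin{proof}
One inclusion is Theorem~\ref{thm-necessity}. Let $F\in\Nash$, and take $\bv$ and $\Psi$ as above. We regard $\Psi$ as a polynomial map in the last $k$ variables; by~\eqref{eq-constants}, its coefficients lie in $\cA$. The matrix
\[
  \bC_0=\bigl(D\Psi(\bv)^{\top}D\Psi(\bv)\bigr)^{-1}D\Psi(\bv)^{\top}
\]
has Nash entries and satisfies $\bC_0D\Psi(\bv)=\bI$.

Put $\varepsilon=\omega^{-K}$. Lemma~\ref{lem-approx} gives $\bg$ and $\bC$, with entries in $\cA$, such that $|\bg-\bv|\le\varepsilon^2$ and $|\bC-\bC_0|\le\varepsilon$. The map $B$ of~\eqref{eq-newton} then has coefficients in $\cA$. Its constant term is $-\bC(\Psi(\bg)-\Psi(\bv))/\varepsilon$, and its linear part is
\[
  (\bC_0-\bC)D\Psi(\bv)+\bC\bigl(D\Psi(\bv)-D\Psi(\bg)\bigr).
\]
The entries of $\bv$, $\bg$, $\bC$ and the coefficients of $\Psi$ are bounded by a power of $\omega$ that does not depend on $K$. Hence every coefficient of $B$ is bounded by $\varepsilon\omega^{N}$, with $N$ independent of $K$. For large $K$, Lemma~\ref{lem-contraction} applies.

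The vector $(\bv-\bg)/\varepsilon$ is a fixed point of $B$ in $[-1,1]^k$, so its coordinates lie in $\cA$. Therefore $\bv\in\cA^k$, and $F\in\cA$ by~\eqref{eq-constants}. Since $F$ is positive, Lemma~\ref{lem-positive} gives $F\in\PD$.
\end{proof}

\section{Concluding remarks}
\label{sec-remarks}

For dice with at least three faces, we have obtained
\[
  \FA\subsetneq\Rat\subseteq\OC\subseteq\PD=\Nash .
\]
The first class is cut out by conditions on leading parts, which reflect the sign structure of a finite Markov chain, as they do for the reward models of~\cite{Peralta}. These conditions concern the reduced numerator and denominator separately, and Corollary~\ref{cor-separation} shows that they can fail for a function with very regular values. A counter removes them for rational functions, and a stack removes them for all Nash functions.

We do not know whether $\OC=\PD$. Our construction of a general Nash function runs one unbounded walk inside the steps of another, and we have not found a way to merge these into a single counter. A positive answer would express every Nash probability through a single quasi-birth-and-death process.

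The proofs give no useful bound on the number of states, which depends on the degree of the certificate~\eqref{eq-certificate}. They also use halting on the whole open simplex in an essential way, through Lemma~\ref{lem-positive}. Pushdown automata that halt only on a smaller domain exist~\cite{MP}, and Theorem~\ref{thm-nash} does not describe the functions they simulate.

\end{document}
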